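\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tbX}{\tilde{\mathbf{X}}}
\newcommand{\tbbX}{\tilde{\mathbb{X}}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
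\newcommand{\ty}{\tilde{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ver}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title[A sharp uniqueness criterion for reflected RDEs]{A sharp uniqueness criterion for c\`adl\`ag rough differential equations with reflecting barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the c\`adl\`ag $p$-rough paths, $p \in [2,3)$, for which differential equations with a time-dependent reflecting barrier have unique solutions in every dimension. The criterion is necessary and sufficient, and involves only Riemann sums of the first level of the rough path. It holds for every $2$-rough path and for almost every trajectory of any c\`adl\`ag semimartingale. This proves a conjecture of Gassiat on signals of Brownian regularity. The proof rests on a stability estimate valid for all c\`adl\`ag $p$-rough paths.
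\end{abstract}

\maketitle

\section{Introduction}

The well-posedness of reflected stochastic differential equations has been understood since the works of Skorokhod~\cite{Skorokhod}, Tanaka~\cite{Tanaka} and Lions--Sznitman~\cite{LS}. Uniqueness is usually the easy half of that theory: one applies It\^o's formula to the squared distance between two solutions and takes expectations. This argument compares adapted solutions only, and it says nothing about an individual trajectory of the noise.

In Lyons' theory of rough paths~\cite{Lyons} uniqueness is the harder half. Existence for reflected rough differential equations (RDEs) was proved by Aida \cite{Aida15,Aida24} for continuous signals, and by Allan, Liu and Pr\"omel~\cite{ALP} for c\`adl\`ag signals and barriers. Uniqueness is known for signals of finite $p$-variation with $p<2$, by Falkowski and S{\l}omi\'nski~\cite{FS}. For $p \in [2,3)$ it is known when the solution is real-valued, by \cite{DGHT,RTT} in the continuous case and by \cite[Theorem~4.1]{ALP} in the presence of jumps; the latter paper also treats triangular systems. For additive noise, see \cite{GM}. On the other hand, Gassiat~\cite{Gassiat} found a linear equation in a half-plane with infinitely many solutions, whose signal has finite $p$-variation for all $p>2$. For this particular equation he identified the moduli of continuity which guarantee uniqueness. He conjectured \cite[Remark~2.7(1)]{Gassiat} that general equations have unique solutions when the signal is as regular as Brownian motion, for instance in the sense of $\psi$-variation. To our knowledge this has remained open, as has the case $p=2$.

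In this paper we characterize the signals for which uniqueness holds. We work in the setting of~\cite{ALP}, and thus consider
\begin{equation}\label{eq:intro}
  \d Y_t = f(Y_t) \dd \bX_t + \d K_t, \qquad Y_t \geq L_t, \qquad t \in [0,T],
\end{equation}
where $\bX = (X,\bbX)$ is a c\`adl\`ag $p$-rough path over $\R^d$ with $p \in [2,3)$, the barrier $L$ is a c\`adl\`ag path in $\R^n$, and each component of $K$ increases only when the same component of $Y$ is on the barrier. We say that $X$ has a \emph{cascade} if there are times $t_1 > t_2 > \cdots$ and partitions $\cP_j$ of $[t_{j+1},t_j]$, whose sizes grow at most exponentially in $j$, such that
\begin{equation*}
  \inf_{j \geq 1} \bigg| \sum_{[u,v] \in \cP_j} (X_u - X_{t_{j+1}}) \otimes (X_v - X_u) \bigg| > 0.
\end{equation*}
Our main result, Theorem~\ref{thm:main}, is that \emph{uniqueness holds for \eqref{eq:intro}, for all dimensions $n$, vector fields $f \in C^3_b$, barriers and initial values, if and only if $X$ has no cascade}. In that case the solution also depends continuously on the data. The second level $\bbX$ is needed to define the equation, but it plays no role in the criterion.

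Cascades are excluded if $X$ has finite $\psi$-variation for Taylor's function $\psi(x) \sim x^2/\log\log(1/x)$, and also if $\bbX$ has a modulus satisfying Osgood's condition, such as L\'evy's modulus. Hence uniqueness holds in every dimension for all $2$-rough paths, for Markovian rough paths, and for c\`adl\`ag semimartingales, outside a null set which does not depend on the equation. By localization we obtain the same conclusion for continuous signals and reflection in smooth domains, which is the setting of Gassiat's conjecture.

The obstacle to a contraction argument is that the Skorokhod map is not Lipschitz continuous on controlled paths; see \cite{DGHT,ALP}. We instead compare two solutions on a grid of $N$ intervals, in the spirit of Davie~\cite{Davie}. There the difference solves a linear recursion, in which reflection multiplies each coordinate by a number in $[0,1]$. By convexity it suffices to consider the multipliers $0$ and $1$, that is, coordinates which are either reset or left alone. Products of this kind are familiar from derivatives of reflected stochastic flows, see e.g.~\cite{DZ}. We bound them deterministically, uniformly over all choices of reset times, in terms of Riemann sums of $X$ with at most $2N$ terms. For $n=1$ these sums drop out, so the estimate also contains \cite[Theorem~4.1]{ALP}. For the converse we borrow from Gassiat's example the idea of amplifying a small difference by repeated resets, and construct a nilpotent system in which any cascade does so.

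\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:discrete} contains the estimate for linear recursions. We apply it to reflected RDEs in Section~\ref{sec:stability}. The characterization of uniqueness and its consequences are proved in Section~\ref{sec:uniqueness}.

\subsection{Basic notation}

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm of a matrix, and $\mathsf{e}_1,\dots,\mathsf{e}_n$ for the standard basis of $\R^n$. Inequalities, suprema, the operations $\vee$ and $\wedge$, and the positive part $[\,\cdot\,]^+$ are taken componentwise. The space $C^k_b$ consists of the functions whose derivatives of orders $0,\dots,k$ are bounded and continuous. Both $a \lesssim b$ and $a = O(b)$ mean $|a| \leq Cb$ for a constant $C$, whose dependence is specified where needed.

The space of c\`adl\`ag paths is $D([0,T];\R^n)$, with supremum norm $\|\cdot\|_\infty$, and $X_{s,t} := X_t - X_s$. A partition $\cP$ is regarded as a finite set of intervals, and $\#\cP$ is their number. For a function $F$ of two times, such as the increments of a path, we set
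\begin{equation*}
  \|F\|_{p,[s,t]} := \bigg( \sup_{\cP} \sum_{[u,v] \in \cP} |F_{u,v}|^p \bigg)^{\frac1p}, \qquad \|F\|_{p,[s,t)} := \sup_{u<t} \|F\|_{p,[s,u]},
\end{equation*}
where $\cP$ ranges over the partitions of $[s,t]$. The c\`adl\`ag paths of finite $p$-variation form the space $D^p([0,T];\R^n)$.

If $F$ is jointly right-continuous and $\|F\|_{p,[0,T]} < \infty$, then $|F_{s,t}|^p \leq \phi_{s,t}$, where $\phi$ is the right-continuous version of $t \mapsto \|F\|^p_{p,[0,t]}$. For any non-decreasing right-continuous $\phi$, any $s<t$ and any $N \geq 1$, there are times $s = t_0 \leq \dots \leq t_N = t$ such that
\begin{equation}\label{eq:grid}
  \phi_{t_k,u} \leq \phi_{s,t}/N \qquad \text{for all} \quad u \in [t_k,t_{k+1}), \quad 0 \leq k < N.
\end{equation}
Indeed, one can take $t_k = \inf\{u \in [s,t] : \phi_{s,u} \geq k\phi_{s,t}/N\}$ for $k<N$.

\section{Linear recursions with resets}\label{sec:discrete}

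In this section time runs through $\{0,\dots,N\}$. A \emph{control} is a function $w(k,m) \geq 0$, defined for $k \leq m$, such that $w(k,l) + w(l,m) \leq w(k,m)$ for $k \leq l \leq m$. None of the constants below depends on $N$.

\subsection{Discrete sewing}

We need discrete forms of the additive and multiplicative sewing lemmas. The arguments are standard (cf.~\cite{Young,Davie,FPM}), but we include them because our matrices will not be close to the identity.

\begin{lemma}\label{lem:sewing}
  Let $w$ be a control, $\theta>1$ and $C_0 \geq 1$. There are $C_1>0$ and $\eta \in (0,1]$, depending only on $\theta$ and $C_0$, with the following properties.
  \begin{enumerate}[(i)]
    \item Let $Q_{k,m}$ be vectors with $Q_{k,k} = Q_{k,k+1} = 0$. Suppose that $|Q_{k,m} - Q_{k,l} - Q_{l,m}| \leq C_0 w(k,m)^\theta$ whenever $k \leq l \leq m$ and $w(k,m) \leq 1$. Then $|Q_{k,m}| \leq C_1 w(k,m)^\theta$ whenever $w(k,m) \leq 1$.
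    \item Let $V_{k,m}$ be square matrices with $V_{k,k} = I$. Suppose that
    \begin{equation*}
      \|V_{k,m}\| \leq 1 + C_0 w(k,m)^{\frac13} \quad \text{and} \quad \|V_{l,m}V_{k,l} - V_{k,m}\| \leq C_0 w(k,m)^\theta
    \end{equation*}
    whenever $k \leq l \leq m$ and $w(k,m) \leq 1$. Then the products $U_{k,m} := V_{m-1,m} \cdots V_{k,k+1}$ satisfy $\|U_{k,m} - V_{k,m}\| \leq C_1 w(k,m)^\theta$ and $\|U_{k,m}\| \leq 2$ whenever $w(k,m) \leq \eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $\gamma \in (1,2]$ with $\kappa := 2^{1-\theta}\gamma^2 < 1$, let $C_1 := 3C_0/(1-\kappa)$, and choose $\eta \leq 1$ with $1 + C_0\eta^{1/3} + C_1\eta^\theta \leq \gamma$. We use induction on $m-k$, the case $m - k \leq 1$ being clear. Write $w = w(k,m)$, and let $l$ be the largest index in $\{k,\dots,m-1\}$ with $w(k,l) \leq w/2$. Then also $w(l+1,m) \leq w/2$.

  In case (i) we obtain $|Q_{k,m}| \leq |Q_{k,l}| + |Q_{l+1,m}| + 2C_0w^\theta \leq (\kappa C_1 + 2C_0)w^\theta \leq C_1w^\theta$. In case (ii) we have, with $E := U - V$,
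  \begin{equation*}
    E_{k,m} = E_{l+1,m}V_{l,l+1}U_{k,l} + V_{l+1,m}V_{l,l+1}E_{k,l} + \big(V_{l+1,m}V_{l,l+1}V_{k,l} - V_{k,m}\big).
  \end{equation*}
  Each factor $U$ or $V$ on the right has norm at most $\gamma$, and the bracket has norm at most $(1+\gamma)C_0w^\theta$. Hence $\|E_{k,m}\| \leq (\kappa C_1 + 3C_0)w^\theta = C_1w^\theta$, and so $\|U_{k,m}\| \leq \gamma$.
\end{proof}

\subsection{An estimate uniform in the resets}

Given $n \times n$ matrices $A_0,\dots,A_{N-1}$, we set
\begin{equation}\label{eq:sums of A}
  \cA_{k,m} := \sum_{k \leq j < m} A_j \qquad \text{and} \qquad \bbA_{k,m} := \sum_{k \leq i < j < m} A_i \otimes A_j.
\end{equation}
The entries of $\bbA_{k,m}$ are thus the iterated sums of all pairs of entries of $A$.

\begin{proposition}\label{prop:resets}
  Let $\Theta_0,\dots,\Theta_{N-1}$ be diagonal matrices with entries in $[0,1]$, and let $\xi_k, \lambda_k, \zeta_k \in \R^n$ satisfy
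  \begin{equation}\label{eq:recursion}
    \xi_{k+1} = \Theta_k(I + A_k)\xi_k + (I - \Theta_k)\lambda_k + \zeta_k, \qquad 0 \leq k < N.
  \end{equation}
  Let $w$ be a control such that
  \begin{enumerate}[(a)]
    \item $|A_k|^2 \leq w(k,k+1)$ and $|\lambda_k|^2 \leq w(k,k+1)|\xi_k|^2$ for every $k$,
    \item $|\cA_{k,m}|^2 \leq w(k,m)$ and $|\bbA_{k,m}| \leq w(k,m)$ whenever $w(k,m) \leq 1$.
  \end{enumerate}
  Then, for a constant $C$ depending only on $n$,
  \begin{equation*}
    \max_{k \leq N} |\xi_k| \leq Ce^{Cw(0,N)} \Big( |\xi_0| + \sum_{k<N} |\zeta_k| \Big).
  \end{equation*}
\end{proposition}

\begin{proof}
  Implicit constants depend only on $n$. In Steps~1--3 we assume that $w(0,N) \leq \eta$, for a sufficiently small $\eta \in (0,1]$ depending only on $n$.

  \textit{Step~1: Products of projections.} Suppose that all diagonal entries $\Theta_k^a$ lie in $\{0,1\}$. Let
  \begin{equation*}
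    U_{k,m} := \Theta_{m-1}(I + A_{m-1}) \cdots \Theta_k(I + A_k), \qquad P_{k,m} := \Theta_{m-1} \cdots \Theta_k,
  \end{equation*}
  empty products being $I$. The terms of degree $0$, $1$ and $2$ in the expansion of $U_{k,m}$ in powers of $A$ are $P_{k,m}$,
  \begin{equation*}
    U^{(1)}_{k,m} = \sum_{k \leq j < m} P_{j,m}A_jP_{k,j} \qquad \text{and} \qquad U^{(2)}_{k,m} = \sum_{k \leq i < j < m} P_{j,m}A_jP_{i,j}A_iP_{k,i}.
  \end{equation*}
  We claim that
  \begin{equation}\label{eq:two levels}
    \|U^{(1)}_{k,m}\| \lesssim w(k,m)^{\frac12} \qquad \text{and} \qquad \|U^{(2)}_{k,m}\| \lesssim w(k,m).
  \end{equation}
  Fix coordinates $a$ and $b$. On $\{k,\dots,m-1\}$ the diagonal entry $i \mapsto P^b_{k,i}$ is the indicator function of an initial segment $I_1$, and $j \mapsto P^a_{j,m}$ is that of a final segment $I_2$. The $(a,b)$ entry of $U^{(1)}_{k,m}$ is therefore the sum of $A_j^{ab}$ over the interval $I_1 \cap I_2$, and (b) gives the first bound.

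  The $(a,b)$ entry of $U^{(2)}_{k,m}$ is
  \begin{equation*}
    \sum_{c=1}^n \ \sum_{i \in I_1,\, j \in I_2,\, i<j} A_j^{ac} P^c_{i,j} A_i^{cb}.
  \end{equation*}
  Fix $c$, and divide $\{k,\dots,m-1\}$ into blocks by cutting after each index $l$ with $\Theta^c_l = 0$. For $i<j$ we have $P^c_{i,j} = 1$ if $i$ and $j$ lie in the same block, and $P^c_{i,j} = 0$ otherwise. Given a block $J = \{k',\dots,m'-1\}$, let $J_1 = J \cap I_1$, $J_2 = J \cap I_2$ and $J_0 = J_1 \cap J_2$. The set of pairs $(i,j) \in J_1 \times J_2$ with $i<j$ is the disjoint union of
  \begin{equation*}
    \{(i,j) \in J_0 \times J_0 : i<j\}, \qquad (J_1 \setminus J_0) \times J_2, \qquad J_0 \times (J_2 \setminus J_0),
  \end{equation*}
  and each factor here is a possibly empty subinterval of $J$. The first set contributes an entry of $\bbA$, and each of the others a product of two entries of $\cA$. By (b), the block contributes at most $3w(k',m')$. Summing over the blocks and over $c$ gives $3nw(k,m)$, which proves \eqref{eq:two levels}.

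  Let $V := P + U^{(1)} + U^{(2)}$, so that $V_{k,k+1} = U_{k,k+1}$. Comparing degrees in $U_{l,m}U_{k,l} = U_{k,m}$ shows that
  \begin{equation*}
    V_{l,m}V_{k,l} - V_{k,m} = U^{(1)}_{l,m}U^{(2)}_{k,l} + U^{(2)}_{l,m}U^{(1)}_{k,l} + U^{(2)}_{l,m}U^{(2)}_{k,l} = O\big(w(k,m)^{\frac32}\big).
  \end{equation*}
  Since $\|P_{k,m}\| \leq 1$, Lemma~\ref{lem:sewing}(ii) applies, and for small $\eta$ we obtain
  \begin{equation}\label{eq:U bound}
    \|U_{k,m}\| \leq 2 \qquad \text{and} \qquad \|U_{k,m} - P_{k,m}\| \lesssim w(k,m)^{\frac12}.
  \end{equation}

  \textit{Step~2: The inhomogeneous terms.} We keep the assumption $\Theta^a_k \in \{0,1\}$, but allow arbitrary vectors $\lambda_k$. Solving \eqref{eq:recursion} gives
  \begin{equation}\label{eq:Duhamel}
    \xi_m = U_{0,m}\xi_0 + \sum_{k<m} U_{k+1,m}\zeta_k + \sum_{a=1}^n \ \sum_{k<m,\, \Theta_k^a = 0} \lambda_k^a \, U_{k+1,m}\mathsf{e}_a.
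  \end{equation}
  Fix $a$, and let $k < k'$ be consecutive indices in the last sum. Then $P_{k+1,k'+1}\mathsf{e}_a = 0$, so \eqref{eq:U bound} yields
  \begin{equation*}
    |U_{k+1,m}\mathsf{e}_a| \leq 2|U_{k+1,k'+1}\mathsf{e}_a| \lesssim w(k+1,k'+1)^{\frac12}.
  \end{equation*}
  For the largest index we use $|U_{k+1,m}\mathsf{e}_a| \leq 2$. By superadditivity, the sum of $|U_{k+1,m}\mathsf{e}_a|^2$ over these indices is bounded. The Cauchy--Schwarz inequality now gives
  \begin{equation}\label{eq:l2 bound}
    |\xi_m| \leq 2|\xi_0| + 2\sum_{k<N}|\zeta_k| + C_n\Big(\sum_{k<N}|\lambda_k|^2\Big)^{\frac12}.
  \end{equation}

  \textit{Step~3: Convexity.} Fix $\xi_0$ and all $A_k$, $\lambda_k$ and $\zeta_k$, and regard the solution $\xi_m$ of \eqref{eq:recursion} as a function of the $nN$ numbers $\Theta_k^a \in [0,1]$. It is affine in each of them separately, so $|\xi_m|$ attains its maximum at a vertex of the cube. Hence \eqref{eq:l2 bound} holds for all $\Theta_k^a \in [0,1]$. For the sequence in the statement, (a) bounds the last term of \eqref{eq:l2 bound} by $C_n\eta^{1/2}\max_k|\xi_k|$. After decreasing $\eta$ we conclude that
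  \begin{equation}\label{eq:local bound}
    \max_{k \leq N}|\xi_k| \leq 4\Big(|\xi_0| + \sum_{k<N}|\zeta_k|\Big).
  \end{equation}

  \textit{Step~4: Global estimate.} For general $w$, let $k_0 = 0$, and let $k_{r+1}$ be the least $m > k_r$ with $w(k_r,m) > \eta$, or $N$ if there is none. This reaches $N$ after at most $1 + w(0,N)/\eta$ steps. On $\{k_r,\dots,k_{r+1}-1\}$ we use \eqref{eq:local bound}. For $k = k_{r+1}-1$ we use (a), which gives
  \begin{equation*}
    |\xi_{k+1}| \leq \big(1 + 2w(k,k+1)^{\frac12}\big)|\xi_k| + |\zeta_k| \leq 2e^{w(k,k+1)}\big(|\xi_k| + |\zeta_k|\big).
  \end{equation*}
  Iterating proves the assertion, with the factor $8^{1 + w(0,N)/\eta}e^{w(0,N)}$.
\end{proof}

\section{Reflected RDEs -- Stability}\label{sec:stability}

From now on $p \in [2,3)$ is fixed, and $\alpha := 3/p - 1 > 0$.

\subsection{C\`adl\`ag rough paths and reflected equations}

We use the forward integration theory of \cite{FrizShekhar,FZ}. A \emph{c\`adl\`ag $p$-rough path} $\bX = (X,\bbX) \in \cD^p([0,T];\R^d)$ consists of a c\`adl\`ag path $X$ in $\R^d$ and an $\R^{d \times d}$-valued function $(\bbX_{s,t})_{s \leq t}$, c\`adl\`ag in each variable, such that Chen's relation $\bbX_{s,t} = \bbX_{s,u} + \bbX_{u,t} + X_{s,u} \otimes X_{u,t}$ holds and
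\begin{equation*}
  \ver{\bX}_{p,[s,t]} := \|X\|_{p,[s,t]} + \|\bbX\|_{\frac p2,[s,t]}
\end{equation*}
is finite on $[0,T]$. A pair $(F,F')$ of c\`adl\`ag paths of finite $p$-variation is \emph{controlled} by $X$ if $R^F_{s,t} := F_{s,t} - F'_sX_{s,t}$ has finite $p/2$-variation. The rough integral $\int F \dd \bX$ is then the limit of the sums $\sum_{[u,v] \in \cP} (F_uX_{u,v} + F'_u\bbX_{u,v})$ as the mesh tends to zero. By \cite[Proposition~2.6 and Lemma~2.9]{FZ}, it is c\`adl\`ag, its jump at $t$ is $F_{t-}X_{t-,t} + F'_{t-}\bbX_{t-,t}$, and
\begin{equation}\label{eq:rough integral}
  \bigg|\int_s^t F_r \dd \bX_r - F_sX_{s,t} - F'_s\bbX_{s,t}\bigg| \leq C_p\Big(\|R^F\|_{\frac p2,[s,t)}\|X\|_{p,[s,t]} + \|F'\|_{p,[s,t)}\|\bbX\|_{\frac p2,[s,t]}\Big).
\end{equation}

Let $f = (f_1,\dots,f_d) \in C^3_b$ be vector fields on $\R^n$, and define $g$ by $g_{ab} := \D f_b\,f_a$. Contractions are written as products, so that $f(y)X = \sum_a f_a(y)X^a$ and $g(y)\bbX = \sum_{a,b} g_{ab}(y)\bbX^{ab}$. Given $L \in D([0,T];\R^n)$ and $y \geq L_0$, a \emph{solution} of the reflected RDE with data $(y,\bX,L)$ is a pair $(Y,K)$ of c\`adl\`ag paths such that $(Y,f(Y))$ is controlled by $X$,
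\begin{equation}\label{eq:RDE}
  Y_t = y + Z_t + K_t, \qquad Z_t := \int_0^t f(Y_r) \dd \bX_r, \qquad t \in [0,T],
\end{equation}
where the integrand is the controlled path $(f(Y),g(Y))$, and
\begin{enumerate}[(a)]
  \item $Y \geq L$ on $[0,T]$,
  \item each $K^i$ is non-decreasing with $K^i_0 = 0$, and the Lebesgue--Stieltjes integral $\int_0^T (Y^i_r - L^i_r) \dd K^i_r$ vanishes.
\end{enumerate}
These are the solutions with $Y' = f(Y)$ of \cite{ALP}. When $L \in D^p([0,T];\R^n)$, at least one is constructed in \cite[Theorem~3.5]{ALP}. Note that $Y$ determines $K$. The explicit solution of the Skorokhod problem (see e.g.~\cite[Theorem~2.6 and Remark~2.7]{BKR}) gives, for $s \leq t$,
\begin{equation}\label{eq:Skorokhod}
  K_{s,t} = \sup_{r \in [s,t]} [L_r - Y_s - Z_{s,r}]^+, \qquad \text{that is,} \qquad Y_t = (Y_s + Z_{s,t}) \vee \sup_{r \in [s,t]} (L_r + Z_{r,t}).
\end{equation}

The following a priori bound is of the same kind as those in \cite{Aida24,DGHT,ALP}. We need it for every solution, and for barriers which are merely c\`adl\`ag.

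\begin{lemma}\label{lem:a priori}
  Suppose that $\|f\|_{C^3_b}$, $\ver{\bX}_{p,[0,T]}$ and $\|L\|_\infty$ are at most $M$. Then every solution of \eqref{eq:RDE} satisfies $\|Y\|_{p,[0,T]} + \|R^Y\|_{\frac p2,[0,T]} \leq C$, where $C$ depends only on $M, p, n$ and $d$.
\end{lemma}

\begin{proof}
  Comparing $f(Y_v)$ with $f(Y_u + f(Y_u)X_{u,v})$ and using Taylor's formula, we find
  \begin{equation}\label{eq:composition}
    |R^{f(Y)}_{u,v}| \lesssim |R^Y_{u,v}| + |X_{u,v}|^2, \qquad |g(Y)_{u,v}| \lesssim |Y_{u,v}| \lesssim |R^Y_{u,v}| + |X_{u,v}|.
  \end{equation}
  Fix $[s,t]$, and let $x := \ver{\bX}_{p,[s,t]}$ and $r := \|R^Y\|_{\frac p2,[s,t]} < \infty$. By \eqref{eq:rough integral} and \eqref{eq:composition}, the remainder $R^Z_{u,v} = Z_{u,v} - f(Y_u)X_{u,v}$ satisfies $\|R^Z\|_{\frac p2,[s,t]} \lesssim x(1+r)$. By monotonicity, \eqref{eq:Skorokhod} and $Y_s \geq L_s$, we have $\|K\|_{1,[s,t]} \lesssim |K_{s,t}| \lesssim 1 + xr$. Since $R^Y_{u,v} = R^Z_{u,v} + K_{u,v}$, it follows that $r \leq C_0(1 + xr)$. Thus $r \leq 2C_0$ whenever $x \leq 1/(2C_0)$.

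  By \eqref{eq:grid}, we can divide $[0,T)$ into a bounded number of intervals $[t_k,t_{k+1})$ such that this applies to all their closed subintervals. The jumps of $Z$ are bounded, and by \eqref{eq:Skorokhod} so are those of $K$. Hence $|Y_{u,v}| + |R^Y_{u,v}| \lesssim 1$ for all $u \leq v$. In any partition of $[0,T]$, all but a bounded number of intervals lie within some $[t_k,t_{k+1})$. This gives the bound on $R^Y$, and the bound on $Y$ follows from \eqref{eq:composition}.
\end{proof}

\subsection{Stability result for reflected RDEs}

For a partition $\cP$ of $[s,t]$ and $N \geq 1$, let
\begin{equation*}
  S(\cP) := \sum_{[u,v] \in \cP} X_{s,u} \otimes X_{u,v}, \qquad \rho_N(s,t) := \sup_{\#\cP \leq N} |S(\cP)|,
\end{equation*}
the supremum being over partitions of $[s,t]$. These quantities always refer to the path $X$. We measure the distance between two signals and barriers by
\begin{equation*}
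  d_\infty(\bX,L;\tbX,\tL) := \sup_{u \leq v}\big(|X_{u,v} - \tX_{u,v}| + |\bbX_{u,v} - \tbbX_{u,v}|\big) + \|L - \tL\|_\infty.
\end{equation*}

\begin{theorem}\label{thm:stability}
  Let $(Y,K)$ and $(\tY,\tK)$ be solutions of \eqref{eq:RDE} with data $(y,\bX,L)$ and $(\ty,\tbX,\tL)$, and let $\epsilon := d_\infty(\bX,L;\tbX,\tL)$. Suppose that $\|f\|_{C^3_b}$, $\ver{\bX}_{p,[0,T]}$, $\ver{\tbX}_{p,[0,T]}$, $\|L\|_\infty$ and $\|\tL\|_\infty$ are at most $M$. Then, for all $s<t$ and $N \geq 1$,
  \begin{equation}\label{eq:stability}
    \sup_{r \in [s,t]} |Y_r - \tY_r| \leq Ce^{C\rho_{2N}(s,t)}\Big(|Y_s - \tY_s| + N\epsilon + N^{-\alpha}\Big),
  \end{equation}
  where $C$ depends only on $M, p, n$ and $d$. If $n=1$, the exponential factor can be omitted.
\end{theorem}

The link with Section~\ref{sec:discrete} is the next lemma. It says that on a grid of $N$ intervals, $X$ and its Riemann sums form a $2$-rough path whose size is governed by $\rho_N$.

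\begin{lemma}\label{lem:Riemann}
  Let $\cP$ be a partition of $[s,t]$ with $\#\cP \leq N$ which refines a partition $\cP'$. Then
  \begin{equation*}
    \sum_{[u,v] \in \cP'} |X_{u,v}|^2 \leq |X_{s,t}|^2 + 2\sqrt{d}\,\rho_N(s,t) \qquad \text{and} \qquad \sum_{J \in \cP'} |S(\cP|_J)| \leq 2d^2\rho_N(s,t).
  \end{equation*}
\end{lemma}

\begin{proof}
  The first sum equals $|X_{s,t}|^2 - 2\operatorname{tr}S(\cP')$. For the second, given $E \subset \cP'$, let $\cP_E$ be obtained from $\cP'$ by replacing each $J \in E$ with its partition $\cP|_J$. Then $\#\cP_E \leq N$ and
  \begin{equation*}
    S(\cP_E) = S(\cP') + \sum_{J \in E} S(\cP|_J).
  \end{equation*}
  Fix an entry $(a,b)$ and take $E = \{J : S^{ab}(\cP|_J) > 0\}$. Then
  \begin{equation*}
    \sum_{J \in \cP'} |S^{ab}(\cP|_J)| = S^{ab}(\cP_E) - S^{ab}(\cP_{\cP' \setminus E}) \leq 2\rho_N(s,t),
  \end{equation*}
  and it remains to sum over $a$ and $b$.
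\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
  Implicit constants depend only on $M,p,n$ and $d$. By Lemma~\ref{lem:a priori} we may assume that $N\epsilon \leq 1$. The same lemma provides a non-decreasing right-continuous function $\phi$ with $\phi_{0,T} \lesssim 1$ such that
  \begin{equation*}
    |X_{u,v}|^p + |\bbX_{u,v}|^{\frac p2} + |R^Y_{u,v}|^{\frac p2} + |\tX_{u,v}|^p + |\tbbX_{u,v}|^{\frac p2} + |R^{\tY}_{u,v}|^{\frac p2} \leq \phi_{u,v},
  \end{equation*}
  where $R^{\tY}$ is the remainder with respect to $\tX$. Choose $s = t_0 \leq \dots \leq t_N = t$ as in \eqref{eq:grid}. We abbreviate $X_{t_k,t_m}$ to $X_{k,m}$, and similarly for other functions, and we set
  \begin{equation*}
    \xi_k := Y_{t_k} - \tY_{t_k}, \qquad \omega(k,m) := \phi_{k,m} + \frac{m-k}{N}, \qquad o_k := \sup_{r \in [t_k,t_{k+1}]}|X_{t_k,r}|.
  \end{equation*}
  Then $\omega$ is a control with $\omega(0,N) \lesssim 1$.

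  \textit{Step~1: Linearization.} For $x,\tilde{x} \in \R^n$ define the $n \times n$ matrices
  \begin{gather*}
    G^b(x,\tilde x) := \int_0^1 \D f_b(\tilde x + \tau(x - \tilde x)) \dd \tau, \qquad H^{ab}(x,\tilde x) := \int_0^1 \D g_{ab}(\tilde x + \tau(x - \tilde x)) \dd \tau,\\
    \Gamma^{ab}(x,\tilde x) := \D_xG^b(x,\tilde x)f_a(x) + \D_{\tilde x}G^b(x,\tilde x)f_a(\tilde x).
  \end{gather*}
  Then $G \in C^2_b$ and $H,\Gamma \in C^1_b$. Let $G_k$, $H_k$ and $\Gamma_k$ be their values at $(Y_{t_k},\tY_{t_k})$. For $k<m$ we have $\epsilon \leq 1/N \leq \omega(k,m)^{2/p}$, and therefore
  \begin{equation*}
    Y_{k,m} = f(Y_{t_k})X_{k,m} + O\big(\omega(k,m)^{\frac2p}\big), \qquad \tY_{k,m} = f(\tY_{t_k})X_{k,m} + O\big(\omega(k,m)^{\frac2p}\big),
  \end{equation*}
  with the same path $X$ in both expansions. Taylor's formula gives
  \begin{equation}\label{eq:G controlled}
  \begin{gathered}
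    G^b_m - G^b_k = \sum_a \Gamma^{ab}_kX^a_{k,m} + O\big(\omega(k,m)^{\frac2p}\big),\\
    |G_m - G_k| + |\Gamma_m - \Gamma_k| + |H_m - H_k| \lesssim \omega(k,m)^{\frac1p}.
  \end{gathered}
  \end{equation}

  We apply \eqref{eq:rough integral} to $Z$ and to $\tZ := \int_0^\cdot f(\tY)\dd\tbX$, and bound the norms over half-open intervals by \eqref{eq:composition} and \eqref{eq:grid}. For $r \in [t_k,t_{k+1}]$ this yields
  \begin{equation}\label{eq:local expansion}
    (Z - \tZ)_{t_k,r} = \big(G_kX_{t_k,r} + H_k\bbX_{t_k,r}\big)\xi_k + O(\epsilon_k),
  \end{equation}
  where $\epsilon_k := \epsilon + N^{-2/p}\phi_{k,k+1}^{1/p} + N^{-1/p}\phi_{k,k+1}^{2/p}$. An individual $\phi_{k,k+1}$ may be large because of a jump at $t_{k+1}$, but H\"older's inequality gives
  \begin{equation}\label{eq:total error}
    \sum_{k<N}\epsilon_k \lesssim N\epsilon + N^{-\alpha}.
  \end{equation}

  \textit{Step~2: The recursion.} For real numbers, $x \vee z - \tilde x \vee \tilde z$ lies between $x - \tilde x$ and $z - \tilde z$. By \eqref{eq:Skorokhod} there are thus diagonal matrices $\Theta_k$ with entries in $[0,1]$ such that
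  \begin{equation*}
    \xi_{k+1} = \Theta_k\big(\xi_k + (Z - \tZ)_{k,k+1}\big) + (I - \Theta_k)\mu_k,
  \end{equation*}
  where
  \begin{equation*}
    \mu_k := \sup_{r \in [t_k,t_{k+1}]}(L_r + Z_{r,t_{k+1}}) - \sup_{r \in [t_k,t_{k+1}]}(\tL_r + \tZ_{r,t_{k+1}}).
  \end{equation*}
  By \eqref{eq:local expansion}, $|\mu_k| \lesssim (o_k + \phi_{k,k+1}^{2/p})|\xi_k| + \epsilon_k$. We split $\mu_k$ into two vectors, bounded by the first and the second of these terms respectively. It follows that $\xi$ satisfies \eqref{eq:recursion} with
  \begin{equation}\label{eq:coefficients}
    A_k := G_kX_{k,k+1} + H_k\bbX_{k,k+1}, \qquad |\lambda_k| \lesssim \big(o_k + \phi_{k,k+1}^{2/p}\big)|\xi_k|, \qquad |\zeta_k| \lesssim \epsilon_k.
  \end{equation}
  Moreover, \eqref{eq:Skorokhod} and \eqref{eq:local expansion} give $|Y_r - \tY_r| \lesssim |\xi_k| + \epsilon_k$ for $r \in [t_k,t_{k+1}]$. It therefore suffices to estimate $\max_k|\xi_k|$.

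  \textit{Step~3: The control.} Let $S_{k,m} := \sum_{k \leq j<m} X_{k,j} \otimes X_{j,j+1}$, which satisfies Chen's relation, and define the control
  \begin{equation*}
    w(k,m) := \omega(k,m) + \sum_{k \leq j<m} o_j^2 + \max_{k = k_0 < \dots < k_r = m} \ \sum_{i<r}\big(|X_{k_i,k_{i+1}}|^2 + |S_{k_i,k_{i+1}}|\big).
  \end{equation*}
  Lemma~\ref{lem:Riemann} bounds the last term. After inserting one arbitrary point into each grid interval, it also bounds $\sum_j o_j^2$. Hence
  \begin{equation}\label{eq:w total}
    w(0,N) \lesssim 1 + \rho_{2N}(s,t).
  \end{equation}
  We claim that a constant multiple of $w$ satisfies the assumptions of Proposition~\ref{prop:resets}. Assumption (a) follows from \eqref{eq:coefficients}, since $\phi_{k,k+1}^{2/p} \lesssim \phi_{k,k+1}^{1/2}$.

  To check (b), let $k \leq l \leq m$ with $w := w(k,m) \leq 1$. The function $F_{k,m} := \sum_{k \leq j<m}\bbX_{j,j+1}$ is additive, and $F_{k,m} = \bbX_{k,m} - S_{k,m} = O(w^{2/p})$. Let
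  \begin{equation*}
    \Xi_{k,m} := G_kX_{k,m} + \Gamma_kS_{k,m} + H_kF_{k,m}.
  \end{equation*}
  Then $\Xi_{k,k+1} = A_k$, and by \eqref{eq:G controlled},
  \begin{align*}
    \Xi_{k,l} + \Xi_{l,m} - \Xi_{k,m} &= (G_l - G_k)X_{l,m} - \Gamma_k(X_{k,l} \otimes X_{l,m}) + (\Gamma_l - \Gamma_k)S_{l,m} + (H_l - H_k)F_{l,m}\\
    &= O\big(w^{\frac2p + \frac12} + w^{\frac1p + 1} + w^{\frac3p}\big) = O\big(w^{\frac3p}\big).
  \end{align*}
  With the notation \eqref{eq:sums of A}, Lemma~\ref{lem:sewing}(i) applied to $\cA - \Xi$ gives $\cA_{k,m} = \Xi_{k,m} + O(w^{3/p})$, and so
  \begin{equation}\label{eq:first level}
    \cA_{k,m} = G_kX_{k,m} + O\big(w^{\frac2p}\big) = O\big(w^{\frac12}\big).
  \end{equation}
  Next, let $Q_{k,m} := \bbA_{k,m} - (G_k \otimes G_k)S_{k,m}$, where $(G \otimes G)S = \sum_{a,b}(G^a \otimes G^b)S^{ab}$. Then $Q_{k,k+1} = 0$ and
  \begin{equation*}
    Q_{k,m} - Q_{k,l} - Q_{l,m} = \cA_{k,l} \otimes \cA_{l,m} - G_kX_{k,l} \otimes G_kX_{l,m} + (G_l \otimes G_l - G_k \otimes G_k)S_{l,m}.
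  \end{equation*}
  By \eqref{eq:G controlled} and \eqref{eq:first level} we have $\cA_{l,m} = G_kX_{l,m} + O(w^{2/p})$, so the right-hand side is $O(w^{2/p + 1/2} + w^{1/p + 1}) = O(w^{3/p})$. Lemma~\ref{lem:sewing}(i) now gives $|\bbA_{k,m}| \lesssim |S_{k,m}| + w^{3/p} \lesssim w$, which proves the claim. Proposition~\ref{prop:resets}, \eqref{eq:total error} and \eqref{eq:w total} together yield \eqref{eq:stability}.

  \textit{Step~4: The case $n=1$.} We differentiate the identity $G^b(x,\tilde x)(x - \tilde x) = f_b(x) - f_b(\tilde x)$ in the direction $(f_a(x),f_a(\tilde x))$, and obtain $(\Gamma^{ab} + G^bG^a - H^{ab})(x - \tilde x) = 0$. As $n=1$, this gives $H^{ab} = \Gamma^{ab} + G^bG^a$ for $x \neq \tilde x$, and by continuity everywhere. Therefore, by \eqref{eq:G controlled}, the numbers $V_{k,m} := 1 + G_kX_{k,m} + H_k\bbX_{k,m}$ satisfy
  \begin{equation*}
    V_{l,m}V_{k,l} - V_{k,m} = \sum_{a,b}\big(\Gamma^{ab}_k + G^b_kG^a_k - H^{ab}_k\big)X^a_{k,l}X^b_{l,m} + O\big(\omega(k,m)^{\frac3p}\big) = O\big(\omega(k,m)^{\frac3p}\big).
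  \end{equation*}
  By Lemma~\ref{lem:sewing}(ii), there is $\eta>0$ such that $|\prod_{k \leq j<m}(1 + A_j)| \leq 2$ whenever $\omega(k,m) \leq \eta$. If all $\Theta_j \in \{0,1\}$, then only the last index with $\Theta_j = 0$ contributes to the final sum in \eqref{eq:Duhamel}. Hence, for $\omega(k,m) \leq \eta$,
  \begin{equation*}
    |\xi_m| \leq 2\Big(|\xi_k| + \sum_{k \leq j<m}|\zeta_j| + \max_{k \leq j<m}|\lambda_j|\Big).
  \end{equation*}
  This extends to $\Theta_j \in [0,1]$ by convexity, as in Step~3 of the proof of Proposition~\ref{prop:resets}. Since $|\lambda_j| \lesssim \eta^{1/p}|\xi_j|$, the last term can be absorbed when $\eta$ is small. We now iterate as in Step~4 of that proof. The number of iterations is at most $1 + \omega(0,N)/\eta \lesssim 1$, and every single step satisfies $|\xi_{j+1}| \lesssim |\xi_j| + |\zeta_j|$. Thus $\max_k|\xi_k| \lesssim |\xi_0| + \sum_k\epsilon_k$, as required.
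\end{proof}

\begin{remark}\label{rem:Lipschitz}
  If $p=2$, then Chen's relation gives $\rho_N(0,T) \leq 2\|\bbX\|_{1,[0,T]}$ for all $N$. So if either $n=1$ or $p=2$, optimizing \eqref{eq:stability} over $N$ yields
  \begin{equation*}
    \|Y - \tY\|_\infty \leq C\big(|y - \ty| + \epsilon^{1 - \frac p3}\big).
  \end{equation*}
  For $n=1$ this is a quantitative form of the uniqueness result \cite[Theorem~4.1]{ALP}.
\end{remark}

\section{Reflected RDEs -- Uniqueness in arbitrary dimension}\label{sec:uniqueness}

\subsection{Characterization of uniqueness}

By Theorem~\ref{thm:stability}, a difference of size $N^{-\alpha}$ between two solutions can grow by a large factor only over an interval on which $\rho_{2N}$ is large. For two solutions to separate, this must happen at every scale, with the smaller scales coming first. This leads to the following notion.

\begin{definition}\label{def:cascade}
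  A path $X \in D([0,T];\R^d)$ has a \emph{cascade} if there exist constants $c>0$ and $\beta \geq 1$, a strictly decreasing sequence $(t_j)_{j \geq 1}$ in $[0,T]$, and partitions $\cP_j$ of $[t_{j+1},t_j]$, such that
  \begin{equation*}
    \#\cP_j \leq \beta^j \qquad \text{and} \qquad |S(\cP_j)| \geq c \qquad \text{for all} \quad j \geq 1.
  \end{equation*}
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
  Let $p \in [2,3)$ and $\bX = (X,\bbX) \in \cD^p([0,T];\R^d)$. The following are equivalent.
  \begin{enumerate}[(i)]
    \item The path $X$ has no cascade.
    \item For all $n \geq 1$, $f \in C^3_b$, $L \in D([0,T];\R^n)$ and $y \geq L_0$, the reflected RDE \eqref{eq:RDE} has at most one solution.
    \item For $n = 4d^2 + 2$, all smooth compactly supported $f$, all $L \in D^p([0,T];\R^n)$ and all $y \geq L_0$, it has at most one solution.
  \end{enumerate}
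  If these conditions hold, then in every dimension there is exactly one solution whenever $L \in D^p([0,T];\R^n)$. Moreover, if $(Y,K)$ is a solution with data $(y,\bX,L)$, and $(Y^m,K^m)$ are any solutions with data $(y^m,\bX^m,L^m)$ such that
  \begin{equation}\label{eq:convergent data}
    y^m \to y, \qquad d_\infty(\bX,L;\bX^m,L^m) \to 0, \qquad \sup_m\ver{\bX^m}_{p,[0,T]} < \infty,
  \end{equation}
  then $(Y^m,K^m) \to (Y,K)$ uniformly on $[0,T]$.
\end{theorem}

The approximating signals in \eqref{eq:convergent data} are allowed to have cascades. For the proof we need the following substitute for Gr\"onwall's lemma.

\begin{lemma}\label{lem:Gronwall}
  Suppose that $X \in D([0,T];\R^d)$ has no cascade. Let $C \geq 1$, and let $E \colon [0,T] \to [0,\infty)$ be non-decreasing with $E(0) = 0$. Assume that
  \begin{equation}\label{eq:Gronwall}
    E(t) \leq C\big(E(s) + N^{-\alpha}\big)
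  \end{equation}
  for all $s<t$ and $N \geq 1$ with $\rho_{2N}(s,t) \leq 1$. Then $E(T) = 0$.
\end{lemma}

\begin{proof}
  We have $\rho_{2N}(s,t) \leq 4N\|X\|_\infty\sup_{u \in [s,t)}|X_{s,u}|$. For fixed $N$ this tends to zero both as $t \downarrow s$ and as $s \uparrow t$. Taking these limits in \eqref{eq:Gronwall}, and then letting $N \to \infty$, we get
  \begin{equation}\label{eq:jumps of E}
    E(t+) \leq CE(t) \quad \text{for } t<T, \qquad E(t) \leq CE(t-) \quad \text{for } t>0.
  \end{equation}
  Suppose that $E(T) > 0$. Let $a_j := (4C^3)^{-j}E(T)$ and $t_j := \inf\{t : E(t) \geq a_j\}$. The first inequality in \eqref{eq:jumps of E} gives $E(t_j) \geq a_j/C$, so that $t_j>0$. The second then gives $E(t_j) \leq Ca_j$. In particular $E(t_{j+1}) < E(t_j)$, and hence $t_{j+1} < t_j$.

  Choose an integer $b$ such that $b^{-\alpha j} \leq a_{j+1}$ for all $j \geq 1$. If $\rho_{2b^j}(t_{j+1},t_j) \leq 1$ for some $j$, then
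  \begin{equation*}
    \frac{a_j}{C} \leq E(t_j) \leq C(Ca_{j+1} + a_{j+1}) \leq 2C^2a_{j+1} = \frac{a_j}{2C},
  \end{equation*}
  which is impossible. Thus $X$ has a cascade with $c=1$ and $\beta = 2b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Clearly (ii) implies (iii), and existence is provided by \cite[Theorem~3.5]{ALP}.

  \textit{Step~1: Continuity and uniqueness.} Assume (i) and \eqref{eq:convergent data}, and let
  \begin{equation*}
    E(t) := \limsup_{m \to \infty}\ \sup_{r \in [0,t]}|Y_r - Y^m_r|.
  \end{equation*}
  This function is non-decreasing, vanishes at $0$, and is finite by Lemma~\ref{lem:a priori}. By Theorem~\ref{thm:stability} it satisfies \eqref{eq:Gronwall}. Hence $Y^m \to Y$ uniformly, by Lemma~\ref{lem:Gronwall}. Summing \eqref{eq:local expansion} over a grid of $[0,T]$ gives, for every $N$,
  \begin{equation*}
    \|Z - Z^m\|_\infty \lesssim N\|Y - Y^m\|_\infty + Nd_\infty(\bX,L;\bX^m,L^m) + N^{-\alpha}.
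  \end{equation*}
  So $Z^m \to Z$ and $K^m \to K$ uniformly. Applying this to a constant sequence proves (ii).

  It remains to show that (iii) fails if $X$ has a cascade. Let $c$, $\beta$, $t_j$ and $\cP_j$ be as in Definition~\ref{def:cascade}.

  \textit{Step~2: A nilpotent system.} Let $\Lambda := 2\beta^2d/c$. We label the $4d^2+2$ coordinates of $\R^n$ as $z^e$ and $x^{e,a,b,\sigma}$, where $e \in \mathbb{Z}/2\mathbb{Z}$, $a,b \in \{1,\dots,d\}$ and $\sigma \in \{-1,1\}$. Let $f_a(y) = B_ay$, $a = 1,\dots,d$, be the linear vector fields of the system
  \begin{equation}\label{eq:nilpotent}
    \d x^{e,a,b,\sigma} = z^{e+1} \dd X^a, \qquad \d z^e = \Lambda\sum_{a,b,\sigma}\sigma\,x^{e,a,b,\sigma} \dd X^b.
  \end{equation}
  The $x$-coordinates of $B_ay$ do not depend on $\sigma$, so the $z$-coordinates of $B_bB_ay$ vanish for every $y$. Consequently any product of three of the matrices $B_a$ is zero. By Chen's relation, the bounded family of matrices
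  \begin{equation*}
    \Phi_{s,t} := I + \sum_aB_aX^a_{s,t} + \sum_{a,b}B_bB_a\bbX^{ab}_{s,t}
  \end{equation*}
  therefore satisfies $\Phi_{u,t}\Phi_{s,u} = \Phi_{s,t}$.

  Let $\cG \subset (0,T]$ be the set of all points of the partitions $\cP_j$. Given vectors $(\kappa_u)_{u \in \cG}$ with $\sum_u|\kappa_u| < \infty$, define the c\`adl\`ag paths
  \begin{equation}\label{eq:forced solution}
    K_t := \sum_{u \in \cG,\,u \leq t}\kappa_u, \qquad Y_t := \sum_{u \in \cG,\,u \leq t}\Phi_{u,t}\kappa_u.
  \end{equation}
  Then
  \begin{equation*}
    Y_{s,t} - f(Y_s)X_{s,t} - g(Y_s)\bbX_{s,t} - K_{s,t} = \sum_{u \in \cG \cap (s,t]}(\Phi_{u,t} - I)\kappa_u.
  \end{equation*}
  The right-hand side has finite $1$-variation and $Y$ is bounded, so $(Y,f(Y))$ is controlled by $X$. Since $\Phi_{u,t} \to I$ as $t \downarrow u$, dominated convergence shows that the sum of the right-hand side over a partition tends to zero with the mesh. Hence $Y = \int_0^\cdot f(Y) \dd \bX + K$.

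  \textit{Step~3: Amplification along the cascade.} For each $j$ choose $a_j$, $b_j$ and a sign $\sigma_j$ such that $s_j := \sigma_jS^{a_jb_j}(\cP_j) \geq c/d$. Let $h_1 := 1$ and $h_{j+1} := h_j/(\Lambda s_j)$, so that $0 < h_{j+1} \leq (2\beta^2)^{-j}$. For $u \in \cG \cap [t_{j+1},t_j)$, let $\xi_u \in \R^n$ be the vector with coordinates
  \begin{equation}\label{eq:xi}
    z^{j+1} = h_{j+1}, \qquad x^{j,a_j,b_j,\sigma_j} = h_{j+1}X^{a_j}_{t_{j+1},u}, \qquad z^j = \Lambda\sigma_jh_{j+1}S^{a_jb_j}\big(\cP_j|_{[t_{j+1},u]}\big),
  \end{equation}
  all other coordinates being zero. Here the superscripts $j$ and $j+1$ are read modulo $2$. For $j \geq 2$ the only non-zero coordinate of $\xi_{t_j}$ is $z^j = h_j$, and we define $\xi_{t_1}$ by the same rule.

  Let $[u,v] \in \cP_j$, and consider the effect of $\Phi_{u,v}$ on the three coordinates \eqref{eq:xi} of $\xi_u$. As all coordinates $x^{j+1,a,b,\sigma}$ of $\xi_u$ vanish, so does the $z^{j+1}$-coordinate of each $B_a\xi_u$. The second-order part of $\Phi_{u,v}$ thus affects none of the three. By \eqref{eq:nilpotent}, they change by
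  \begin{equation*}
    0, \qquad h_{j+1}X^{a_j}_{u,v} \qquad \text{and} \qquad \Lambda\sigma_jh_{j+1}X^{a_j}_{t_{j+1},u}X^{b_j}_{u,v}
  \end{equation*}
  respectively. They therefore take the values \eqref{eq:xi} with $v$ in place of $u$. When $v = t_j$, the resulting value of $z^j$ is $\Lambda h_{j+1}s_j = h_j$. In all cases, each coordinate of $\xi_v$ either agrees with that of $\Phi_{u,v}\xi_u$ or is zero. Setting $k_v := \xi_v - \Phi_{u,v}\xi_u$, which defines $k_v$ for every $v \in \cG$, we conclude that
  \begin{equation}\label{eq:reset property}
    k_v^i \neq 0 \quad \Longrightarrow \quad \xi_v^i = 0, \qquad i = 1,\dots,n.
  \end{equation}
  The set $\cG \cap [t_{j+1},t_j)$ has at most $\beta^j$ points, and at each of them $|\xi_u| \lesssim \beta^jh_{j+1}$, with a constant independent of $j$. Hence $\sum_u|\xi_u| \lesssim \sum_j2^{-j} < \infty$, and so $\sum_v|k_v| < \infty$.

  \textit{Step~4: The barrier.} Define $(Y,K)$ by \eqref{eq:forced solution} with $\kappa_u = [k_u]^+$, and $(\tY,\tK)$ with $\kappa_u = [-k_u]^+$. For $v \in \cG$ the following sum telescopes:
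  \begin{equation*}
    Y_v - \tY_v = \sum_{u \in \cG,\,u \leq v}\Phi_{u,v}k_u = \xi_v - \lim_{j \to \infty}\Phi_{t_j,v}\xi_{t_j} = \xi_v.
  \end{equation*}
  Let $L := Y \wedge \tY$. Then $L \in D^p([0,T];\R^n)$, $L_0 = 0$, and both $Y$ and $\tY$ lie above $L$. The measures $\d K^i$ and $\d\tK^i$ are non-negative and carried by the times $v \in \cG$ with $k^i_v \neq 0$. At such times $Y^i_v = \tY^i_v = L^i_v$, by \eqref{eq:reset property}. Finally, we multiply $f$ by a smooth cut-off function which equals $1$ on a neighbourhood of the bounded ranges of $Y$ and $\tY$. Then $(Y,K)$ and $(\tY,\tK)$ are both solutions with data $(0,\bX,L)$, whereas $Y_{t_1} - \tY_{t_1} = \xi_{t_1} \neq 0$. Thus (iii) fails.
\end{proof}

\begin{remark}
  We do not claim that the dimension $4d^2+2$ in (iii) is minimal, although by Remark~\ref{rem:Lipschitz} it cannot be replaced by $1$. The barrier constructed above may have jumps even if $\bX$ is continuous.
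\end{remark}

\subsection{Signals of Brownian regularity}

We give two conditions which rule out cascades. Let $\ell(x) := \log\log(e^e + x)$ and $\psi(x) := x^2/\ell(1/x)$, with $\psi(0) = 0$. A real-valued path $x$ has finite $\psi$-variation if $\sup_{\cP}\sum_{[u,v] \in \cP}\psi(|x_{u,v}|) < \infty$.

\begin{proposition}\label{prop:criteria}
  Let $\bX = (X,\bbX) \in \cD^p([0,T];\R^d)$. Then $X$ has no cascade if one of the following holds.
  \begin{enumerate}[(a)]
    \item Each component of $X$ has finite $\psi$-variation. This is the case if $X$ has finite $2$-variation.
    \item We have $|\bbX_{s,t}| \leq h(\phi_{s,t})$ for all $s \leq t$, where $\phi \colon [0,T] \to \R$ is non-decreasing, and $h$ is increasing and concave with $h(0) = 0$ and $\int_0^1 \d r/h(r) = \infty$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In case (a), let $\phi_t$ be the sum of the $\psi$-variations of the components of $X$ over $[0,t]$. Suppose that $X$ has a cascade. In both cases the numbers $w_j := \phi_{t_{j+1},t_j} + 2^{-j}$ are summable.

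  (a) The function $h(r) := r\ell(1/r)$ is increasing, and $x^2 \leq 2h(\psi(x))$. Indeed, for $x \leq 1$ this follows from $\psi(x) \leq x$, and for $x \geq 1$ from $\ell \geq 1$ and $\ell(1/x) \leq 2$. Hence $|X_{s,t}|^2 \leq 2d\,h(\phi_{s,t})$. Following Young~\cite{Young}, we remove the interior points of $\cP_j$ one at a time. When $k$ of them remain, there is one, say $u$, whose neighbours $u^-$ and $u^+$ satisfy $\phi_{u^-,u^+} \leq 2w_j/k$. Removing it changes $S$ by $X_{u^-,u} \otimes X_{u,u^+}$, and $S$ vanishes on the trivial partition. Therefore
  \begin{equation*}
    c \leq 2d\sum_{1 \leq k \leq \beta^j}h(2w_j/k) \leq 4d\,w_j\,\ell\big((2\beta)^j\big)\sum_{1 \leq k \leq \beta^j}\frac1k \lesssim w_j\,j\log(j+1).
  \end{equation*}
  This contradicts the summability of $(w_j)$, since $\sum_j 1/(j\log(j+1)) = \infty$.

  (b) Let $N_j := \#\cP_j$ and $r_j := (2\beta)^{-j} \leq w_j/N_j$. By Chen's relation, $S(\cP_j) = \bbX_{t_{j+1},t_j} - \sum_{[u,v] \in \cP_j}\bbX_{u,v}$. Since $h$ is concave, $h(r)/r$ is non-increasing, and
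  \begin{equation*}
    c \leq h(w_j) + N_jh(w_j/N_j) \leq 2w_j\,h(r_j)/r_j.
  \end{equation*}
  It follows that
  \begin{equation*}
    \int_0^{r_1}\frac{\d r}{h(r)} \leq \log(2\beta)\sum_{j \geq 1}\frac{r_j}{h(r_j)} \leq \frac{2\log(2\beta)}{c}\sum_{j \geq 1}w_j < \infty,
  \end{equation*}
  which is again a contradiction.
\end{proof}

In particular, uniqueness holds in every dimension for all c\`adl\`ag $2$-rough paths. This is the exponent left between the positive result of \cite{FS} and the counterexample of \cite{Gassiat}.

\begin{remark}
  With $h$ a multiple of $r\log(e + 1/r)$, condition (b) covers rough paths with L\'evy's modulus of continuity. It also covers those for which $|\bbX|^{1/2}$ has finite variation with respect to $x^2/\log(e + 1/x)$. Here the logarithm cannot be raised to any power greater than one. Indeed, consider the scalar zigzag of \cite{Gassiat}, whose teeth accumulate at $0$ from the right, the $k$-th having height $k^{-1/2}$. It has finite variation with respect to $x^2/\log^\gamma(e + 1/x)$ for all $\gamma>1$, and grouping the teeth with $2^j \leq k < 2^{j+1}$ produces a cascade.
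\end{remark}

\begin{remark}
  Let $A$ be a c\`adl\`ag path of finite $q$-variation, where $q \in [1,2)$ and $1/p + 1/q > 1$. If $X$ has no cascade, then neither does $(X,A)$. Indeed, by Young's estimate, the entries of $S(\cP_j)$ which involve $A$ are $O(\|A\|_{q,[t_{j+1},t_j]})$, and so tend to zero. Our results therefore allow an additional Young term, such as a drift, in the equation.
\end{remark}

\begin{corollary}\label{cor:semimartingale}
  Let $X$ be a c\`adl\`ag semimartingale in $\R^d$, let $\bbX_{s,t} = \int_s^tX_{s,r-} \otimes \d X_r$ be its It\^o lift, and let $p \in (2,3)$. On an event of probability one, the reflected RDE \eqref{eq:RDE} has exactly one solution for all $n \geq 1$, $f \in C^3_b$, $L \in D^p([0,T];\R^n)$ and $y \geq L_0$ simultaneously, and the continuity statement of Theorem~\ref{thm:main} holds. Any adapted solution of the corresponding reflected It\^o equation coincides almost surely with this solution.
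\end{corollary}

\begin{proof}
  The It\^o lift of a c\`adl\`ag semimartingale is almost surely a c\`adl\`ag $p$-rough path; see \cite{CF,FZ}. By Monroe~\cite{Monroe}, each process $X^a - X^a_0$ has the law of a time-changed Brownian motion. By Taylor~\cite{Taylor}, Brownian motion almost surely has finite $\psi$-variation on every bounded interval, and this property is preserved by non-decreasing time changes. Hence Proposition~\ref{prop:criteria}(a) and Theorem~\ref{thm:main} apply almost surely.

  Let $(Y,K)$ be an adapted solution of the It\^o equation. Then $f(Y)$ is a semimartingale, and
  \begin{equation*}
    R^Y_{s,t} = \int_s^t\big(f(Y_{r-}) - f(Y_s)\big)\dd X_r + K_{s,t}
  \end{equation*}
  has finite $p/2$-variation, by the lifting result applied to $(f(Y),X)$. So $(Y,f(Y))$ is controlled by $X$. Along a deterministic partition, the sum defining the rough integral is the It\^o integral of the process equal to $f(Y_u) + g(Y_u)X_{u,r-}$ for $r \in (u,v]$. These integrands are locally bounded, uniformly in the partition, and converge pointwise to $f(Y_{r-})$ as the mesh tends to zero. By dominated convergence for stochastic integrals, the rough and It\^o integrals agree almost surely. Thus $(Y,K)$ solves \eqref{eq:RDE}.
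\end{proof}

Finite $\psi$-variation also holds almost surely for every continuous process such that $\sup_{s<t}\mathbb{E}\exp(\eta|X_{s,t}|^2/(t-s)) < \infty$ for some $\eta>0$; see \cite{FO}. This includes the Markovian rough paths of \cite[Chapter~16]{FV}, which are mentioned in Gassiat's conjecture. The conjecture is formulated for continuous signals and normal reflection in a domain. For smooth domains it follows from Proposition~\ref{prop:criteria} and our last result, which also permits oblique reflection. Recall that $\bX$ is weakly geometric if the symmetric part of $\bbX_{s,t}$ is $\frac12X_{s,t} \otimes X_{s,t}$.

\begin{corollary}
  Let $\cO \subset \R^n$ be a domain with smooth boundary, and let $\nu$ be a smooth vector field on $\R^n$ which points strictly inwards along $\partial\cO$. Let $\bX$ be a continuous weakly geometric $p$-rough path such that $X$ has no cascade, and let $f \in C^3_b$ and $y \in \overline{\cO}$. Then there is at most one continuous pair $(Y,k)$ such that $Y$ takes values in $\overline{\cO}$, $(Y,f(Y))$ is controlled by $X$, the function $k$ is non-decreasing with $k_0 = 0$, the measure $\d k$ is carried by $\{t : Y_t \in \partial\cO\}$, and
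  \begin{equation*}
    Y_t = y + \int_0^tf(Y_r) \dd \bX_r + \int_0^t\nu(Y_r) \dd k_r, \qquad t \in [0,T].
  \end{equation*}
\end{corollary}

\begin{proof}
  By continuity, it suffices to show that two solutions which agree up to a time $s<T$ agree slightly beyond it. If $Y_s \in \cO$, then for a short time both solve \eqref{eq:RDE} with $K = 0$ and a distant constant barrier, and Theorem~\ref{thm:main} applies.

  Suppose that $Y_s \in \partial\cO$. Each point near $Y_s$ is reached from a unique nearby boundary point by following $\nu$ for a short signed time. Taking this time as the first coordinate, and a chart of $\partial\cO$ for the others, we obtain a local diffeomorphism $\Psi$ which maps $\overline{\cO}$ to $\{x^1 \geq 0\}$ and satisfies $\D\Psi\,\nu = \mathsf{e}_1$. Since $\bX$ is continuous and weakly geometric, the ordinary chain rule holds for $\Psi(Y)$; see \cite[Section~7.5]{FH}, which applies after a change of time. On a short interval $[s,t]$, each of the two solutions therefore satisfies
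  \begin{equation*}
    \d\Psi(Y) = \hat f(\Psi(Y)) \dd \bX + \mathsf{e}_1\dd k,
  \end{equation*}
  where $\hat f \in C^3_b$ agrees with $(\D\Psi\,f) \circ \Psi^{-1}$ near $\Psi(Y_s)$. This is an equation of the form \eqref{eq:RDE}, with the constant barrier $(0,-R,\dots,-R)$ for large $R$. By Theorem~\ref{thm:main}, the two solutions agree on $[s,t]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aida15} S.~Aida, \emph{Reflected rough differential equations}, Stochastic Process. Appl. 125 (2015), 3570--3595.

\bibitem{Aida24} S.~Aida, \emph{Rough differential equations containing path-dependent bounded variation terms}, J. Theoret. Probab. (2024), arXiv:1608.03083.

\bibitem{ALP} A.~L.~Allan, C.~Liu and D.~J.~Pr\"omel, \emph{C\`adl\`ag rough differential equations with reflecting barriers}, Stochastic Process. Appl. 142 (2021), 79--104, arXiv:2008.00794.

\bibitem{BKR} K.~Burdzy, W.~Kang and K.~Ramanan, \emph{The Skorokhod problem in a time-dependent interval}, Stochastic Process. Appl. 119 (2009), 428--452.

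\bibitem{CF} I.~Chevyrev and P.~K.~Friz, \emph{Canonical RDEs and general semimartingales as rough paths}, Ann. Probab. 47 (2019), 420--463.

\bibitem{Davie} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).

\bibitem{DZ} J.-D.~Deuschel and L.~Zambotti, \emph{Bismut--Elworthy's formula and random walk representation for SDEs with reflection}, Stochastic Process. Appl. 115 (2005), 907--925.

\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel, \emph{One-dimensional reflected rough differential equations}, Stochastic Process. Appl. 129 (2019), 3261--3281.

\bibitem{FS} A.~Falkowski and L.~S{\l}omi\'nski, \emph{Stochastic differential equations with constraints driven by processes with bounded $p$-variation}, Probab. Math. Statist. 35 (2015), 343--365.

\bibitem{FPM} D.~Feyel, A.~de~La~Pradelle and G.~Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. 13 (2008), 24--34.

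\bibitem{FH} P.~K.~Friz and M.~Hairer, \emph{A course on rough paths}, Springer, 2014.

\bibitem{FO} P.~K.~Friz and H.~Oberhauser, \emph{Isoperimetry and rough path regularity}, arXiv:0711.0163.

\bibitem{FrizShekhar} P.~K.~Friz and A.~Shekhar, \emph{General rough integration, L\'evy rough paths and a L\'evy--Kintchine-type formula}, Ann. Probab. 45 (2017), 2707--2765.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem{FZ} P.~K.~Friz and H.~Zhang, \emph{Differential equations driven by rough paths with jumps}, J. Differential Equations 264 (2018), 6226--6301.

\bibitem{Gassiat} P.~Gassiat, \emph{Non-uniqueness for reflected rough differential equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021), 1369--1387, arXiv:2001.11914.

\bibitem{GM} P.~Gassiat and {\L}.~M\c{a}dry, \emph{Perturbations of singular fractional SDEs}, arXiv:2208.01961.

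\bibitem{LS} P.-L.~Lions and A.-S.~Sznitman, \emph{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem{Lyons} T.~J.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem{Monroe} I.~Monroe, \emph{Processes that can be embedded in Brownian motion}, Ann. Probab. 6 (1978), 42--56.

\bibitem{RTT} A.~Richard, E.~Tanr\'e and S.~Torres, \emph{Penalisation techniques for one-dimensional reflected rough differential equations}, Bernoulli 26 (2020), 2949--2986.

\bibitem{Skorokhod} A.~V.~Skorokhod, \emph{Stochastic equations for diffusion processes in a bounded region}, Theory Probab. Appl. 6 (1961), 264--274.

\bibitem{Tanaka} H.~Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. 9 (1979), 163--177.

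\bibitem{Taylor} S.~J.~Taylor, \emph{Exact asymptotic estimates of Brownian path variation}, Duke Math. J. 39 (1972), 219--241.

\bibitem{Young} L.~C.~Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
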